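\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Uniqueness and multiplicity of positive fixed points in three-dimensional Lotka--Volterra competition models with seasonal succession and arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niu, Wang and Xie divided the three-species Lotka--Volterra competition model with seasonal succession into 33 classes. For identical growth rates and identical death rates, they determined when its Poincar\'e map has a unique positive fixed point. We settle the uniqueness question for every class with no restriction on the rates. In classes 19--25 the positive fixed point is always unique, and every orbit converges. In each of the classes 26--33 the number of nondegenerate positive fixed points is unbounded, even if the good-season flow has no periodic orbit. In particular, the uniqueness known in classes 28--33 for identical rates fails in general. We also determine all nonsingular interaction matrices $A$ that force uniqueness under every periodic variation of the rates: either $\det A<0$, or the diagonal term has the largest modulus among the six terms in the expansion of $\det A^{-1}$.
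\end{abstract}

\section{Statement of results}

\subsection{Introduction}
We study the competition model with seasonal succession
\begin{equation}\label{model}
\begin{cases}
\dot x_i=-\mu_ix_i, & t\in[k\omega,\,k\omega+(1-\varphi)\omega),\\[2pt]
\dot x_i=x_i\bigl(b_i-(Ax)_i\bigr), & t\in[k\omega+(1-\varphi)\omega,\,(k+1)\omega),
\end{cases}
\qquad i=1,2,3.
\end{equation}
Here $k$ counts the years, $0<\varphi<1$, and $\omega$, $b_i$, $\mu_i$ and the entries of $A=(a_{ij})$ are positive. Each year consists of a bad season followed by a good one, during which the populations follow the flow $\Phi$ of
\begin{equation}\label{LV}
\dot x_i=x_i\bigl(b_i-(Ax)_i\bigr).
\end{equation}
Let $\cP$ be the Poincar\'e map of \eqref{model}, and let $r_i=b_i\varphi-\mu_i(1-\varphi)$ be the average growth rates. Positive fixed points of $\cP$ correspond to annual cycles in which all species coexist.

For two species, uniqueness and the global dynamics were obtained by Hsu and Zhao \cite{HZ}. For three species with all $r_i>0$, Niu, Wang and Xie \cite{I} found 33 stable classes of boundary dynamics, parallel to Zeeman's classes for \eqref{LV} \cite{Z}. Positive fixed points exist exactly in classes 19--33, and several conclusions of \cite{I} are conditional on their uniqueness.

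In \cite{II} the same authors treated the case $b_1=b_2=b_3$, $\mu_1=\mu_2=\mu_3$, in which $\cP$ is conjugate to a time map of $\Phi$. They proved that nonuniqueness is then equivalent to the existence of a resonant periodic orbit of $\Phi$. This happens in classes 26 and 27, while uniqueness holds in classes 19--25 and 28--33. They left the case of distinct rates open, and asked whether the number of positive fixed points is still related to the periodic orbits of $\Phi$. Conditions for global stability with distinct rates were asked for in \cite{NX}.

The conjugacy is not available for distinct rates. We work instead with the linear equation satisfied by the logarithmic difference of two solutions. This also covers the system
\begin{equation}\label{per}
\dot x_i=x_i\bigl(b_i(t)-(Ax)_i\bigr)
\end{equation}
with periodic growth rates of either sign. For \eqref{per}, an existence criterion can be found in \cite{TZ}. Classical sufficient conditions for uniqueness \cite{G,TA}, from which we take the use of logarithmic differences and weighted norms, require diagonal dominance of $A$. We obtain a condition that is both necessary and sufficient.

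\subsection{Precise statement of results}
As in \cite{II}, we assume throughout that $A$ is nonsingular. Write $B=(B_{ij})=A^{-1}$, and consider the condition
\begin{equation}\label{D}
|B_{1\sigma(1)}B_{2\sigma(2)}B_{3\sigma(3)}|\le |B_{11}B_{22}B_{33}|
\quad\text{for every permutation $\sigma$ of }\{1,2,3\}.\tag{D}
\end{equation}

\begin{theorem}[Criterion for uniqueness]\label{T1}
For a nonsingular $3\times3$ matrix $A$ with positive entries, the following are equivalent.
\begin{itemize}
\item[\rm(a)] Either $\det A<0$, or $\det A>0$ and \eqref{D} holds.
\item[\rm(b)] For every $\omega>0$ and all continuous $\omega$-periodic functions $b_i(t)$, system \eqref{per} has at most one positive $\omega$-periodic solution.
\item[\rm(c)] For all $b_i,\omega,\varphi$, every $n\ge1$, and all positive death rates $\mu_i=\mu_i(k)$ that are $n$-periodic in the year $k$, system \eqref{model} has at most one positive $n\omega$-periodic solution.
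\end{itemize}
In particular, under {\rm(a)} the map $\cP$ has at most one positive fixed point, whatever the values of $b_i,\mu_i,\omega,\varphi$.
\end{theorem}

From now on the death rates are constant unless stated otherwise. We denote by $\Sigma$ the carrying simplex of $\cP$ (see Lemma \ref{known}).

\begin{theorem}[Global dynamics with a unique positive fixed point]\label{T2}
Let the growth and death rates in \eqref{model} be arbitrary, subject to $r_i>0$.
\begin{itemize}
\item[\rm(i)] In classes $19$--$25$, $\cP$ has exactly one positive fixed point. It is a hyperbolic saddle with eigenvalues $0<\lambda_0<\lambda_1<1<\lambda_2$, and every orbit converges to a fixed point.
\item[\rm(ii)] Suppose that $\det A>0$, that \eqref{D} holds, and that $\cP$ has a positive fixed point $p$. Then $\{p\}$ is the only nonempty compact invariant subset of the open positive octant. If $B_{11}>0$, every positive orbit converges to $p$. Otherwise every orbit in $\Sigma\setminus\{p\}$ approaches the boundary of the octant.
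\end{itemize}
\end{theorem}

We call a fixed point nondegenerate if $1$ is not an eigenvalue of $D\cP$ there.

\begin{theorem}[Classes with arbitrarily many positive fixed points]\label{T3}
Fix any one of the classes $26$--$33$ and an integer $N\ge 1$. There is a nonempty open set of parameters $(A,b,\mu,\omega,\varphi)$ for which $\cP$ belongs to this class and has at least $N$ nondegenerate positive fixed points. This set contains parameters for which $b_1=b_2=b_3$ and $\Phi$ has no nonconstant periodic orbit.
\end{theorem}

Thus, among classes 19--33, membership in a class guarantees uniqueness exactly for classes 19--25. Theorem \ref{T3} includes classes 32 and 33, in which the autonomous system \eqref{LV} never has a periodic orbit \cite{DZ}. The three theorems are proved in Sections \ref{s1}, \ref{s2} and \ref{s3}, respectively.

\section{Preliminaries}
Logarithms and exponentials of vectors are taken componentwise. A vector is positive if all its entries are positive, and $e_1,e_2,e_3$ is the standard basis. Since the adjugate of $B$ is $A/\det A$, for $\{i,j,k\}=\{1,2,3\}$ we have
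\begin{equation}\label{cof}
B_{ii}B_{kk}-B_{ik}B_{ki}=\frac{a_{jj}}{\det A},\qquad
B_{ki}B_{ij}-B_{kj}B_{ii}=\frac{a_{kj}}{\det A}.
\end{equation}

The following facts are also restated in \cite[Section 2]{II}.

\begin{lemma}[\cite{CS,I}]\label{known}
Suppose that all $r_i>0$.
\begin{itemize}
\item[\rm(i)] There is a compact invariant set $\Sigma$, the carrying simplex, that attracts every nonzero orbit of $\cP$ in $\R^3_+$. No two distinct points of $\Sigma$ are ordered.
\item[\rm(ii)] In classes $19$--$25$, $\det A<0$ and a positive fixed point exists. If it is unique, then every orbit converges to a fixed point.
\item[\rm(iii)] At a positive fixed point $p$, the matrix $D\cP(p)^{-1}$ has positive entries, and the eigenvalue of $D\cP(p)$ of least modulus lies in $(0,1)$.
\end{itemize}
\end{lemma}

Put $\gamma_{ij}=a_{ii}r_j-a_{ji}r_i$ and
$\Gamma=\sgn(\gamma_{12},\gamma_{13},\gamma_{21},\gamma_{23},\gamma_{31},\gamma_{32})$.
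Classes 26--33 are described by two requirements (\cite{I}; the inequalities are listed in \cite[Appendix A]{II}). First, after a relabelling of the species, $\Gamma$ is as follows.
\begin{equation}\label{table}
\begin{array}{cc@{\qquad}cc}
\text{class}&\Gamma&\text{class}&\Gamma\\ \hline
26&(+,+,-,-,+,-)&30&(-,-,-,-,+,-)\\
27&(+,-,-,+,+,-)&31&(+,+,+,+,-,+)\\
28&(-,-,-,+,+,-)&32&(-,-,-,-,-,-)\\
29&(+,+,+,-,-,+)&33&(+,+,+,+,+,+)
\end{array}
\end{equation}
Second, whenever $\gamma_{ij}\gamma_{ji}>0$ and $k$ is the third index, the number $\iota_k=r_k-(A\beta)_k$ has the sign of $\gamma_{ij}$. Here the vector $\beta$ is defined by $\beta_k=0$, $(A\beta)_i=r_i$, $(A\beta)_j=r_j$.

\begin{lemma}\label{recognize}
If $\det A>0$ and $Br$ is positive, then the second requirement holds.
\end{lemma}
\begin{proof}
From $r-A\beta=\iota_ke_k$ we get $0<(Br)_k=\iota_kB_{kk}$. So $\iota_k$ has the sign of $a_{ii}a_{jj}-a_{ij}a_{ji}$. If $\gamma_{ij},\gamma_{ji}>0$, multiplying $a_{ii}r_j>a_{ji}r_i$ by $a_{jj}r_i>a_{ij}r_j$ shows that this minor is positive. If both are negative, all these inequalities are reversed.
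\end{proof}

\begin{lemma}[\cite{CJN}; see {\cite[Section 3.2]{II}}]\label{zeta}
If $b_1=b_2=b_3$ and
\[
\zeta:=(a_{13}-a_{33})(a_{21}-a_{11})(a_{32}-a_{22})-(a_{22}-a_{12})(a_{33}-a_{23})(a_{11}-a_{31})\ne0,
\]
then $\Phi$ has no nonconstant periodic orbit.
\end{lemma}

We shall use the Poincar\'e--Miranda theorem in the following form. Let $F_1,F_2$ be continuous on a closed rectangle. Suppose that $F_1$ is positive on one side and negative on the opposite side, and that $F_2$ behaves likewise on the other two sides. Then $F_1$ and $F_2$ have a common interior zero. The hypotheses persist under uniformly small perturbations.

Finally, let $x,\tilde x$ be two positive solutions of \eqref{model} or of \eqref{per}, and put
\[
w=\log x-\log\tilde x,\qquad z=Bw,\qquad d_i=\int_0^1x_i^s\,\tilde x_i^{1-s}\,ds>0,
\]
so that $x_i-\tilde x_i=d_iw_i$. In \eqref{model}, $w$ is constant during bad seasons, and we delete these from the time axis. In both cases
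\begin{equation}\label{L}
\dot w=-AD(t)w,\qquad\text{equivalently}\qquad \dot z_i=-d_i(t)w_i,\quad w=Az,
\end{equation}
where $D=\diag(d_i)$. In what follows the $d_i$ are arbitrary piecewise continuous positive functions, locally bounded away from zero. Let
\[
\Omega=\{w\in\R^3:\ \min_i w_i<0<\max_i w_i\}.
\]

\begin{lemma}\label{cone}
The set $\Omega$ is forward invariant for \eqref{L}, and $|w|_1$ is nonincreasing while $w\notin\Omega$. If $\inf_{i,t}d_i(t)>0$, then every nonzero solution that is bounded on $\R$ stays in $\Omega$.
\end{lemma}
\begin{proof}
Since $AD$ has positive entries, the cones $\pm\R^3_+$, whose union is the complement of $\Omega$, are invariant in backward time. In these cones
$\frac{d}{dt}|w|_1\le-(\min a_{ij})(\min d_i)|w|_1$.
Under the last hypothesis, a nonzero solution that meets one of them is therefore unbounded as $t\to-\infty$.
\end{proof}

\section{The global dynamics}

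\subsection{Uniqueness and nonuniqueness of positive fixed points}\label{s1}
We first show that a nonzero periodic solution of \eqref{L} must wind around the cone $\R^3_+$. Let $w^\pm$ be the positive and negative parts of $w$. The continuous map $w\mapsto w^+/|w^+|_1-w^-/|w^-|_1$ preserves the signs of the entries and sends $\Omega$ to the perimeter of the hexagon with vertices $e_i-e_j$, $i\neq j$. Parametrize this perimeter by $\theta\in\R/6\Z$, with the vertices at the integers:
\[
\begin{array}{c|cccccc}
\theta&0&1&2&3&4&5\\ \hline
\sgn w&(+,-,0)&(+,0,-)&(0,+,-)&(-,+,0)&(-,0,+)&(0,-,+)
\end{array}
\]
For example, $0<\theta<1$ means $\sgn w=(+,-,-)$. Along a solution in $\Omega$ we lift $\theta$ to a continuous real function $\theta(t)$. Relabelling the species and replacing $w$ by $-w$ preserve the form of \eqref{L} and the value of $\det A$. These operations induce all twelve symmetries of the hexagon.

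\begin{lemma}\label{excursion}
Let $w$ be a solution of \eqref{L} in $\Omega$. If $t_0<t_1$ and $\theta(t_0)=\theta(t_1)=n\in\Z$, then
\[
w_i(t_0)\bigl(z_i(t_1)-z_i(t_0)\bigr)<0
\]
for both indices $i$ with $w_i(t_0)\neq0$.
\end{lemma}
\begin{proof}
We use induction on an integer $m$ such that $|\theta-n|<m$ on $[t_0,t_1]$. If $m=1$, the two entries $w_i$ keep their signs, and the claim follows from $\dot z_i=-d_iw_i$.

Let $m\ge2$. By uniform continuity, only finitely many excursions of $\theta$ away from $n$ reach $n\pm1$. The case $m=1$ applies to the rest of $[t_0,t_1]$, and the asserted inequalities can be added over consecutive intervals. So it suffices to treat one such excursion. By symmetry we may assume that $n=0$ and $0<\theta<m$ on $(t_0,t_1)$.

Let $s_0\le s_1$ be the first and last times in this interval at which $\theta=1$. The induction hypothesis, applied at the vertex $1$, gives $z_1(s_1)\le z_1(s_0)$. On $(t_0,s_0)$ and $(s_1,t_1)$ the signs of $w$ are $(+,-,-)$. Hence
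\begin{equation}\label{chain}
z_1(t_0)>z_1(s_0)\ge z_1(s_1)>z_1(t_1),\qquad z_2(t_0)<z_2(s_0),\qquad z_2(s_1)<z_2(t_1).
\end{equation}
It remains to prove that $z_2(t_0)<z_2(t_1)$. The linear form $\phi=a_{33}w_2-a_{23}w_3$ does not involve $z_3$, so $\phi=c_1z_1+c_2z_2$ with constants $c_1,c_2$. It is negative at $t_0,t_1$ and positive at $s_0,s_1$.

If $c_2\ge0$, then $\phi(s_1)>\phi(t_1)$ and \eqref{chain} give $c_1>0$. Now $\phi(s_1)>\phi(t_0)$ forces $z_2(s_1)>z_2(t_0)$.
If $c_2<0$, then $\phi(s_0)>\phi(t_0)$ and \eqref{chain} give $c_1<0$. Now $\phi(s_0)>\phi(t_1)$ forces $z_2(s_0)<z_2(t_1)$.
In both cases \eqref{chain} yields $z_2(t_0)<z_2(t_1)$.
\end{proof}

\begin{proposition}\label{negative}
If $\det A<0$ and $D$ is $T$-periodic, then \eqref{L} has no nonzero $T$-periodic solution.
\end{proposition}
\begin{proof}
Suppose that $w$ is such a solution. It lies in $\Omega$ by Lemma \ref{cone}, so $\theta(t+T)=\theta(t)+6l$ for some $l\in\Z$. Since $z_1$ is periodic, $w_1$ vanishes at some time $t_0$, and then $\theta(t_0)\in\Z$. Lemma \ref{excursion} with $t_1=t_0+T$ excludes $l=0$. After interchanging two species if necessary, we have $l>0$. Thus for any integers $n<n'$ there are times $t<t'$ with $\theta(t)=n$, $\theta(t')=n'$ and $n<\theta<n'$ in between. Write $\Delta$ for increments over such an interval.

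Take $(n,n')=(2,5)$. Then $w_1<0$ inside the interval, so $\Delta z_1>0$. Also $\Delta w_1=0$ and $\Delta w_2<0<\Delta w_3$. From $\Delta z_1=B_{12}\Delta w_2+B_{13}\Delta w_3$ we obtain
\begin{equation}\label{row}
B_{12}\ge0\ \Longrightarrow\ B_{13}>0.
\end{equation}
Take $(n,n')=(0,1)$. Then $\Delta z_2,\Delta z_3>0$ and $\Delta w_3<0<\Delta w_2$. Hence
\[
0<a_{31}\Delta w_2-a_{21}\Delta w_3=(\det A)\,(B_{21}\Delta z_3-B_{31}\Delta z_2).
\]
Since $\det A<0$, this gives
\begin{equation}\label{col}
B_{21}\ge0\ \Longrightarrow\ B_{31}>0.
\end{equation}

Cyclic relabellings preserve the orientation of the hexagon, so the cyclic versions of \eqref{row} and \eqref{col} hold too. Together they say that in the cyclic list
\[
B_{12},\ B_{13},\ B_{23},\ B_{21},\ B_{31},\ B_{32}
\]
every nonnegative entry is followed by a positive one. The six entries are therefore all positive or all negative. By $(BA)_{12}=0$, the entry $B_{11}$ has the opposite sign. Then \eqref{cof} gives $a_{32}/\det A=B_{31}B_{12}-B_{32}B_{11}>0$, a contradiction.
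\end{proof}

We turn to $\det A>0$. In this case \eqref{cof} gives $B_{ii}B_{jj}>B_{ij}B_{ji}$ for $i\ne j$. Consequently
\begin{equation}\label{pairs}
\begin{aligned}
|B_{ij}B_{ji}|\le|B_{ii}B_{jj}|&\ \Longrightarrow\ B_{ii}B_{jj}>0,\\
|B_{ij}B_{ji}|>|B_{ii}B_{jj}|&\ \Longrightarrow\ B_{ij}B_{ji}<0.
\end{aligned}
\end{equation}

\begin{proposition}\label{lyap}
Suppose that $\det A>0$ and \eqref{D} holds. Then the $B_{ii}$ have a common sign $\epsilon\in\{1,-1\}$, and there is a norm $V$ on $\R^3$ such that $\epsilon V(z(t))$ is strictly decreasing along every solution of \eqref{L} with $w(t)\in\Omega$.
\end{proposition}
\begin{proof}
Since $\det B\neq0$, condition \eqref{D} forces all $B_{ii}\ne0$. Applying \eqref{D} to transpositions and using \eqref{pairs}, we see that they have the same sign.

By \eqref{D}, the product of the numbers $m_{ij}=|B_{ij}/B_{jj}|$ around any cycle of indices is at most $1$. Let $\xi_k$ be the supremum of the products $m_{ki_1}m_{i_1i_2}\cdots m_{i_{l-1}i_l}$ over all paths starting at $k$, the empty product being $1$. Then $1\le\xi_k<\infty$ and
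\[
|B_{ki}|\,\xi_i\le|B_{ii}|\,\xi_k\qquad\text{for all }i,k.
\]
Put $V(z)=\max_i|z_i|/\xi_i$.

We claim that $\epsilon z_kw_k>0$ whenever $w=Az\in\Omega$ and $|z_k|=\xi_kV(z)$. We may assume $\epsilon z_k>0$. Suppose that $w_k\le0$. Choose $j$ with $w_j>0$, and let $i$ be the third index. By \eqref{cof},
\[
B_{ii}z_k-B_{ki}z_i=\frac{a_{jj}w_k-a_{kj}w_j}{\det A}<0.
\]
But $B_{ii}z_k=|B_{ii}|\xi_kV(z)\ge|B_{ki}|\xi_iV(z)\ge B_{ki}z_i$. This contradiction proves the claim.

Near a given time, $V(z)$ is the maximum of those $|z_k|/\xi_k$ that attain it at that time. By the claim and \eqref{L}, all these functions are locally strictly decreasing if $\epsilon=1$, and locally strictly increasing if $\epsilon=-1$. The same holds for their maximum.
\end{proof}

\begin{proposition}\label{failure}
Suppose that $\det A>0$ and \eqref{D} fails. Then there is a smooth $1$-periodic $D$ with positive diagonal entries such that the monodromy matrix $M$ of \eqref{L} satisfies $\det(I-M)<0$.
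\end{proposition}
\begin{proof}
We use the coordinates $z$. Let $P_iz=z-(w_i/a_{ii})e_i$ be the Gauss--Seidel projection along $e_i$ onto the plane $E_i=\{w_i=0\}$. It is the limit of $\exp(-te_ie_i^{\mathsf T}A)$ as $t\to\infty$. The monodromy matrix depends continuously on $D\in L^1(0,1)$. Hence every finite product of the $P_i$ is a limit of monodromy matrices of the required kind.

It therefore suffices to find such a product that restricts to a map $R:E_3\to E_3$ with $\det(I-R^2)<0$. Indeed, $R^2P_3$ has range in $E_3$, so $\det(I-R^2P_3)=\det(I-R^2)$.

\smallskip
\emph{Case 1: $|B_{ij}B_{ji}|>|B_{ii}B_{jj}|$ for some pair, say $\{1,2\}$.}
Use $(z_1,z_2)$ as coordinates on $E_3$. There $(w_1,w_2)^{\mathsf T}=C(z_1,z_2)^{\mathsf T}$, where $C=(c_{ij})$ is the inverse of the upper left $2\times2$ block of $B$; explicitly, $c_{ij}=a_{ij}-a_{i3}a_{3j}/a_{33}$. By \eqref{pairs},
\[
|c_{11}c_{22}|+c_{12}c_{21}<0.
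\]
For $i=1,2$, the map $(P_3P_i)^n$ acts on $E_3$ by replacing $z_i$ with $z_i-\tau_i(c_{i1}z_1+c_{i2}z_2)$, where
\[
\tau_i=\frac1{a_{ii}}\sum_{l=0}^{n-1}\Bigl(1-\frac{c_{ii}}{a_{ii}}\Bigr)^l.
\]
Since $c_{ii}<a_{ii}$, we have $\tau_i>0$ and $1/\tau_i\to\max(c_{ii},0)$ as $n\to\infty$. For $R=(P_3P_1)^n(P_3P_2)^n$, direct calculation gives $\det(I-R)=\tau_1\tau_2\det C>0$ and
\[
\frac{\det(I+R)}{\tau_1\tau_2}=\Bigl(\frac2{\tau_1}-c_{11}\Bigr)\Bigl(\frac2{\tau_2}-c_{22}\Bigr)+c_{12}c_{21}
\longrightarrow|c_{11}c_{22}|+c_{12}c_{21}<0.
\]
So $\det(I-R^2)<0$ for large $n$.

\smallskip
\emph{Case 2: there is no such pair.}
By \eqref{pairs} the $B_{ii}$ are nonzero and have the same sign, and \eqref{D} fails for a $3$-cycle. For $\{i,j,k\}=\{1,2,3\}$ put $\rho_i=a_{jk}a_{kj}/(a_{jj}a_{kk})$. Since $B_{ii}$ has the sign of $1-\rho_i$, either all $\rho_i<1$ or all $\rho_i>1$.

Let $f_i=Be_i$ and $\pi_iz=(z_i/B_{ii})f_i$. Consider $Q_{jk}=(P_jP_k)^nP_j:E_k\to E_j$. It fixes $f_i$ and preserves $z_i$. The projection $P_j$ maps the line $E_k\cap\{z_i=0\}$ bijectively onto $E_j\cap\{z_i=0\}$, and $P_jP_k$ acts on the latter line as multiplication by $\rho_i$. So $Q_{jk}$ is invertible, and as $n\to\infty$,
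\[
Q_{jk}\to\pi_i|_{E_k}\quad\text{if }\rho_i<1,\qquad\qquad Q_{jk}^{-1}\to\pi_i|_{E_j}\quad\text{if }\rho_i>1.
\]
Hence the two maps $Q_{31}Q_{12}Q_{23}$ and $Q_{32}Q_{21}Q_{13}$ of $E_3$, or else their inverses, converge in some order to $\pi_2\pi_3\pi_1$ and $\pi_1\pi_3\pi_2$. These limits have rank at most one, and their traces are
\[
\frac{B_{12}B_{23}B_{31}}{B_{11}B_{22}B_{33}}\qquad\text{and}\qquad\frac{B_{13}B_{32}B_{21}}{B_{11}B_{22}B_{33}}.
\]
One trace has modulus greater than $1$. For large $n$ the corresponding map $R$ thus has two real eigenvalues, one of modulus greater than $1$ and one of modulus less than $1$. Again $\det(I-R^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Two distinct positive periodic solutions in (b) or (c) give a nonzero periodic solution of \eqref{L}, which lies in $\Omega$ by Lemma \ref{cone}. Under (a), this is excluded by Propositions \ref{negative} and \ref{lyap}.

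Suppose that (a) fails, so that $\det A>0$. Take $D$ and $M$ from Proposition \ref{failure}, and let $d=(d_1,d_2,d_3)$. Then $d(t)$ is a positive $1$-periodic solution of \eqref{per} for the growth rates $\hat b_i(t)=\dot d_i/d_i+(Ad)_i$. Its variational equation in logarithmic coordinates is \eqref{L}.

We construct a similar solution in the setting of (c). Fix positive constants $b_i>\max_t\hat b_i(t)$, and let $\varphi=1/2$, $\omega=2/n$. Start the good season of year $k$ at $d(k/n)$. At its end,
\[
\log x_i-\log d_i\Bigl(\frac{k+1}n\Bigr)=\frac{b_i-\hat b_i(k/n)}n+O(n^{-2})>0
\]
for large $n$, uniformly in $k$. So there are positive death rates, $n$-periodic in $k$, with which the next bad season ends at $d((k+1)/n)$. This defines a positive $n\omega$-periodic solution. With the bad seasons deleted, it converges uniformly to $d$ as $n\to\infty$. For large $n$ its monodromy matrix, again denoted by $M$, therefore also satisfies $\det(I-M)<0$.

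In either setting let $G(u)$ be the integral, over one period with the bad seasons omitted, of the solution with $\log x(0)=u$. In logarithmic coordinates the period map is $u\mapsto u+c-AG(u)$ for a constant vector $c$. So the positive periodic solutions correspond to the solutions of $G(u)=G(u_*)$, where $u_*$ is the one just constructed. Moreover,
\[
\det DG(u_*)=\det(I-M)/\det A<0.
\]
Replace $A$ by $\lambda A$, $0\le\lambda\le1$, and call the resulting map $G_\lambda$. Integrating the equation for $\log x$ gives $|\log G_\lambda(u)-u|\le K(1+|G_\lambda(u)|)$, with $K$ independent of $u$ and $\lambda$. Thus the solutions of $G_\lambda(u)=G(u_*)$ are uniformly bounded. The components of $G_0$ are positive multiples of $e^{u_i}$, so the Brouwer degree of $G$ at $G(u_*)$, on a large ball, is $1$. Since $u_*$ has local degree $-1$, there is another solution. Hence both (b) and (c) fail.
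\end{proof}

\subsection{Global dynamics under the uniqueness criterion}\label{s2}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) By Lemma \ref{known}(ii) and Theorem \ref{T1}, there is exactly one positive fixed point $p$, and every orbit converges. Let $x(t)$, $0\le t\le T=\varphi\omega$, be the corresponding solution during a good season. Let $M_\lambda$ be the monodromy matrix of \eqref{L} with $D=\lambda\diag x(t)$, so that $M_1$ is similar to $D\cP(p)$. By Proposition \ref{negative}, $\det(I-M_\lambda)\neq0$ for all $\lambda>0$. As $\lambda\to0$,
\[
\det(I-M_\lambda)=\lambda^3\det A\,\prod_{i}\int_0^Tx_i\,dt+O(\lambda^4).
\]
Hence $\det(I-M_1)<0$.

By Lemma \ref{known}(iii) and the Perron--Frobenius theorem, $M_1$ has a simple eigenvalue $\lambda_0\in(0,1)$ that is smaller in modulus than the other two. These satisfy $(1-\lambda_1)(1-\lambda_2)<0$, so they are real, and we may take $\lambda_1<1<\lambda_2$. Finally, $\det M_1>0$ gives $\lambda_1>0$.

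(ii) Take $V$ and $\epsilon$ from Proposition \ref{lyap}, and put $W(x)=V(B(\log x-\log p))$. We compare solutions with the one through $p$.

Let $K=\cP(K)$ be a nonempty compact subset of the open octant. A point of $K\setminus\{p\}$ has a full orbit in $K$. The corresponding solution of \eqref{L} is bounded on $\R$, and its coefficients $d_i$ are bounded away from zero. By Lemma \ref{cone} and Proposition \ref{lyap}, $W$ is strictly monotone along this full orbit. So the maximum of $W$ on $K$ is attained only at $p$, and $K=\{p\}$. It follows that every positive orbit on which $W$ is bounded converges to $p$.

Let $\epsilon=1$. Along any positive orbit, either $w$ eventually lies in $\Omega$ and $V(z)$ then decreases, or $w$ never enters $\Omega$ and $|w|_1$ is nonincreasing. In both cases $W$ is bounded, and the orbit converges to $p$.

Let $\epsilon=-1$, and let $x\in\Sigma\setminus\{p\}$ be positive. Then $w\in\Omega$ by Lemma \ref{known}(i), so $W$ increases along the orbit of $x$. The orbit cannot converge to $p$, and therefore $W\to\infty$. Since $\Sigma$ is compact, the orbit approaches the boundary of the octant. Orbits that start on this boundary remain there.
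\end{proof}

\subsection{Multiplicity in classes 26--33}\label{s3}
We now take equal growth rates and unequal death rates. The flow $\Phi$ then projects to a planar Lotka--Volterra flow, by a classical change of variables \cite{HS,CJN}. This leads to the following problem, with indices $i,j\in\{2,3\}$. Given \emph{data} $(\alpha,S,\Theta,Y)$, where $\alpha\in\R^2$, $S=(s_{ij})$ is a real matrix, $\Theta>0$ and $Y\in\R^2$ is positive, find the positive solutions on $[0,\Theta]$ of
\begin{equation}\label{planar}
y_i'=y_i\bigl(\alpha_i-(Sy)_i\bigr),\qquad\int_0^\Theta y=Y.
\end{equation}

\begin{proposition}\label{reduction}
Suppose that $b_1=b_2=b_3=b$ and that $X=\omega Br$ is positive. Then the positive fixed points of $\cP$ are in bijection with the solutions of \eqref{planar} for
\[
\alpha_i=a_{11}-a_{i1},\qquad s_{ij}=a_{ij}-a_{1j},\qquad \Theta=X_1,\qquad Y=(X_2,X_3).
\]
\end{proposition}
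\begin{proof}
Let $T=\varphi\omega$ and $\ell_i=\mu_i(1-\varphi)\omega=bT-(AX)_i$. Positive fixed points correspond to positive solutions of \eqref{LV} on $[0,T]$ with $\log x(T)-\log x(0)=\ell$, or equivalently with $\int_0^Tx\,dt=X$. For such a solution, $y=(x_2/x_1,x_3/x_1)$ solves \eqref{planar} as a function of $\sigma=\int_0^tx_1$, and
\begin{equation}\label{radial}
\frac{dx_1}{d\sigma}=b-(a_{11}+a_{12}y_2+a_{13}y_3)x_1,\qquad x_1|_{\sigma=\Theta}=e^{\ell_1}x_1|_{\sigma=0}.
\end{equation}

Conversely, let $y$ solve \eqref{planar}. The differential equation in \eqref{radial} gives $x_1|_{\Theta}=e^{-(AX)_1}x_1|_0+c$ with $c>0$. Since $e^{\ell_1}>e^{-(AX)_1}$, problem \eqref{radial} has a unique solution, and it is positive. In the time $t(\sigma)=\int_0^\sigma x_1^{-1}$, the function $x=x_1(1,y_2,y_3)$ solves \eqref{LV} and has integral $X$. Its first equation gives $\ell_1=b\,t(\Theta)-(AX)_1$, so $t(\Theta)=T$.
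\end{proof}

Call the data \emph{$N$-robust} if \eqref{planar} has at least $N$ solutions for all sufficiently nearby data. This is an open condition. By time reversal, if $(\alpha,S,\Theta,Y)$ is $N$-robust, then so is $(-\alpha,-S,\Theta,Y)$.

We give two families of $N$-robust data. The first uses the dependence of the period on the amplitude in Volterra's predator--prey system, a familiar source of multiplicity under forcing (see, for example, \cite{HM}).

\begin{lemma}\label{twist}
Let $\alpha=(1,-1)$, $S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $Y=(\Theta+1,\Theta)$. For each $N$, these data are $N$-robust when $\Theta$ is large.
\end{lemma}
\begin{proof}
Put $v=\log y$. For invertible $S$, the integral condition in \eqref{planar} is equivalent to $v(\Theta)=v(0)+\delta$, where $\delta=\alpha\Theta-SY$. Here $\delta=(0,1)$.

The function $H(v)=\sum_i(e^{v_i}-v_i)$ is a first integral, and each level set $H=h>2$ is a periodic orbit. Its reciprocal period $\nu(h)$ is continuous. It tends to $0$ as $h\to\infty$, because these orbits pass arbitrarily close to the equilibrium $y=0$. There is a continuous phase $\psi:\R^2\setminus\{0\}\to\R/\Z$ with $\psi'=\nu(H)$ along solutions, and the pair $(H,\psi)$ determines $v$. In terms of the initial value $v$, we must solve
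\begin{equation}\label{HP}
H(v+\delta)-H(v(\Theta))=0,\qquad \psi(v(\Theta))-\psi(v+\delta)=0\pmod1.
\end{equation}

The first expression equals $(e-1)e^{v_3}-1$, which has the sign of $v_3-c$ for $c=-\log(e-1)$. Choose a large $L$ and then a small $\eta>0$ so that, on the rectangle $[1,L]\times[c-\eta,c+\eta]$, the minimum of $\nu\circ H$ on the left side exceeds its maximum on the right side. Let $\tilde\psi$ be a real lift of $\psi$ on the half-plane $v_2>0$. The second expression in \eqref{HP} has the lift
\[
\chi(v)=\Theta\,\nu(H(v))+\tilde\psi(v)-\tilde\psi(v+\delta).
\]
For large $\Theta$ there are $N$ integers $n$ such that $\chi>n$ on the left side and $\chi<n$ on the right side. For each of them the Poincar\'e--Miranda theorem gives a solution with $\chi=n$.

For nearby data, the first expression in \eqref{HP} and a suitable lift of the second change uniformly little on the rectangle. So $N$ distinct solutions persist.
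\end{proof}

The second family has a globally attracting equilibrium. Its solutions start with a very large predator population, which makes the prey collapse. The length of the recovery can then be traded against later damped oscillations.

\begin{lemma}\label{delay}
For each $N$ there are $m>2$ and $h\in\R$ such that, for $\kappa\in\{1/2,2\}$ and all large $\Theta$, the data
\[
\alpha=(2/m,-1),\qquad S=\begin{pmatrix}1/m&1\\-1&2\end{pmatrix},\qquad Y=(\Theta+h,\ \kappa\Theta/2)
\]
are $N$-robust.
\end{lemma}
\begin{proof}
The differential system is
\begin{equation}\label{pp}
y_2'=y_2\Bigl(\frac{2-y_2}m-y_3\Bigr),\qquad y_3'=y_3(-1+y_2-2y_3).
\end{equation}
Put $\varepsilon=(m+2)^{-1/2}$. The positive equilibrium is $y^*=(1+2\varepsilon^2,\varepsilon^2)$. Volterra's function $\sum_i(y_i-y_i^*\log y_i)$ has derivative $-(y_2-y_2^*)^2/m-2(y_3-y_3^*)^2$. So every positive solution exists for all positive times and tends to $y^*$.

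The equilibrium $(2,0)$ is a saddle with eigenvalues $-2/m$ and $1$. Let $\hat y(s)$ be its unstable separatrix in $y_3>0$, with the origin of time fixed by $\hat y_3(s)\sim2^{-1-3m/2}e^s$ as $s\to-\infty$. Define
\[
\hat Z(s)=2\exp\Bigl(2\int_{-\infty}^s\hat y_3\Bigr),\qquad g(s)=\log\hat y_3(s)+\log\hat Z(s).
\]

\emph{Step 1: for some $m>2$ there are $h$ and $s_0<\dots<s_N$ such that the numbers $g(s_j)-h$ are nonzero and alternate in sign.}
Write $\hat y_2=y_2^*e^{\varepsilon\eta}$ and $\hat y_3=\varepsilon^2e^q$. The function $\mathcal E=\eta^2/2+e^q-q-1$ tends to $\infty$ as $s\to-\infty$ and to $0$ as $s\to\infty$. Choose $s_*$ with $\mathcal E(s_*)=1$. In the time $\sigma=\varepsilon(s-s_*)$,
\[
\frac{d\eta}{d\sigma}=1-e^q-\frac{y_2^*}{m\varepsilon^2}(e^{\varepsilon\eta}-1),\qquad
\frac{dq}{d\sigma}=y_2^*\,\frac{e^{\varepsilon\eta}-1}{\varepsilon}-2\varepsilon(e^q-1).
\]
As $m\to\infty$, this vector field converges in $C^1$ on compact sets to $(1-e^q,\eta)$. For the limit field, the level set $\mathcal E=1$ is a periodic orbit on which $q$ takes both signs. Along a sequence $m\to\infty$, our solutions therefore converge locally uniformly in $\sigma$ to a solution on this orbit. With $h=\log(\varepsilon^2\hat Z(s_*))$ we have
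\[
g(s_*+\sigma/\varepsilon)-h=q(\sigma)+2\varepsilon\int_0^\sigma e^q.
\]
The last term tends to zero locally uniformly, and Step 1 follows. Fix this $m$. Below, $K$ denotes constants depending only on $m$.

\smallskip
\emph{Step 2: asymptotics of the integrals.}
Let $y$ solve \eqref{pp} with $y(0)=(e^{\rho/2-\tau/m},e^\rho)$. We claim that, as $\tau$ and $\rho$ tend to $\infty$ independently,
\begin{equation}\label{asym}
\int_0^{\tau+s}y_2=\tau+s+g(s)+o(1),\qquad 2\int_0^{\tau+s}y_3=\rho+\log\hat Z(s)+o(1),
\end{equation}
locally uniformly in $s$. Put
\[
U(t)=\exp\Bigl(\frac1m\int_0^ty_2\Bigr),\qquad Z(t)=\exp\Bigl(-\rho+2\int_0^ty_3\Bigr).
\]
Integrating \eqref{pp} gives $y_2=e^{(2t-\tau)/m}U^{-1}Z^{-1/2}$ and $y_3=e^{-t}U^m/Z$. Hence
\[
U'=\frac1me^{(2t-\tau)/m}Z^{-1/2},\qquad Z'=2e^{-t}U^m.
\]
Since $U\ge1$, we have $Z\ge2(1-e^{-t})$. The function $(1-e^{-t})^{-1/2}$ is integrable at $0$, so $U\le1+Ke^{(2t-\tau)/m}$. It follows that $U^m-1\le K(e^{(2t-\tau)/m}+e^{2t-\tau})$. Because $m>2$, we obtain
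\[
0\le Z(t)-e^{-\rho}-2(1-e^{-t})\le K(e^{-\tau/m}+e^{t-\tau}).
\]

The translates $\bar U(s)=e^{-\tau/m}U(\tau+s)$ and $\bar Z(s)=Z(\tau+s)$ satisfy
\begin{equation}\label{UZ}
\bar U'=\frac1me^{2s/m}\bar Z^{-1/2},\qquad \bar Z'=2e^{-s}\bar U^m.
\end{equation}
By the bounds above and the Arzel\`a--Ascoli theorem, every sequence $\tau,\rho\to\infty$ has a subsequence along which they converge locally uniformly on $\R$. Any limit $(\bar U,\bar Z)$ solves \eqref{UZ} and satisfies
\[
0\le\bar U\le Ke^{2s/m},\qquad 2\le\bar Z\le2+Ke^s.
\]
So $\bar U>0$, and $\bar U\sim2^{-3/2}e^{2s/m}$ as $s\to-\infty$. The corresponding limit of $y(\tau+s)$ is the solution
\[
\bigl(e^{2s/m}\bar U^{-1}\bar Z^{-1/2},\ e^{-s}\bar U^m/\bar Z\bigr)
\]
of \eqref{pp}. It tends to $(2,0)$ as $s\to-\infty$, and its second entry is asymptotic to $2^{-1-3m/2}e^s$. Thus it equals $\hat y$. Consequently $\bar Z=\hat Z$ and $m\log\bar U=s+g(s)$. The limit is therefore unique, which proves \eqref{asym}.

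\smallskip
\emph{Step 3: conclusion.}
Fix $L>\max_{[s_0,s_N]}|\log\hat Z|$. Set $\tau=\Theta-s$, and let $(s,\rho)$ range over the rectangles
\[
[s_{j-1},s_j]\times[\kappa\Theta-L,\kappa\Theta+L],\qquad j=1,\dots,N.
\]
By \eqref{asym}, uniformly on these rectangles as $\Theta\to\infty$,
\[
\int_0^\Theta y_2-Y_2=g(s)-h+o(1),\qquad
2\Bigl(\int_0^\Theta y_3-Y_3\Bigr)=\rho-\kappa\Theta+\log\hat Z(s)+o(1).
\]
For large $\Theta$, the Poincar\'e--Miranda theorem gives a solution of \eqref{planar} in the interior of each rectangle. Distinct pairs $(s,\rho)$ give distinct initial values. For this fixed compact family of initial values, the strict boundary inequalities persist under small changes of the data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(\alpha,S,\Theta,Y)$ be $N$-robust data with $\det S>0$, and suppose that no entry of
\[
\Gamma^*=\sgn\bigl((SY)_2,\ (SY)_3,\ s_{22},\ s_{22}-s_{32},\ s_{33},\ s_{33}-s_{23}\bigr)
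\]
is zero. Fix $c>\max|s_{ij}|$, and for large $\Lambda$ put
\[
A=\begin{pmatrix}\Lambda&c&c\\ \Lambda-\alpha_2&c+s_{22}&c+s_{23}\\ \Lambda-\alpha_3&c+s_{32}&c+s_{33}\end{pmatrix},
\qquad X=(\Theta,Y_2,Y_3).
\]
Take $\omega=2$, $\varphi=1/2$, a common growth rate $b>\max_i(AX)_i$, and $\mu_i=b-(AX)_i$. All parameters are positive, and $\omega r=AX$. As $\Lambda\to\infty$ we have $\det A=\Lambda\det S+O(1)$ and
\[
\omega\gamma_{1j}=\Lambda(SY)_j+O(1),\qquad
\omega\gamma_{ij}=\Lambda\Theta(a_{ii}-a_{ji})+O(1)\quad(i=2,3,\ j\ne i).
\]
Fix $\Lambda$ so large that $\det A>0$ and $\Gamma=\Gamma^*$. By Lemma \ref{recognize}, the class of $\cP$ can be read from \eqref{table}.

The next table realizes all eight classes. In its first four rows we perturb the zero diagonal of $S$ in Lemma \ref{twist} to small numbers with the indicated signs. ``Reversed'' means that $(\alpha,S)$ is replaced by $(-\alpha,-S)$, which preserves $\det S$. The third column gives the new labels of species $1,2,3$ that turn $\Gamma^*$ into the entry of \eqref{table}.
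\[
\begin{array}{lccc}
\text{data}&\Gamma^*&\text{new labels}&\text{class}\\ \hline
\text{Lemma \ref{twist}},\ s_{22}>0>s_{33}&(+,-,+,+,-,-)&3,1,2&26\\
\text{Lemma \ref{twist}},\ s_{22}<0<s_{33}&(+,-,-,+,+,-)&1,2,3&27\\
\text{Lemma \ref{twist}},\ s_{22},s_{33}<0&(+,-,-,+,-,-)&2,3,1&28\\
\text{Lemma \ref{twist}},\ s_{22},s_{33}>0&(+,-,+,+,+,-)&2,1,3&29\\
\text{Lemma \ref{delay}},\ \kappa=1/2,\ \text{reversed}&(-,+,-,-,-,-)&3,2,1&30\\
\text{Lemma \ref{delay}},\ \kappa=1/2&(+,-,+,+,+,+)&3,2,1&31\\
\text{Lemma \ref{delay}},\ \kappa=2,\ \text{reversed}&(-,-,-,-,-,-)&1,2,3&32\\
\text{Lemma \ref{delay}},\ \kappa=2&(+,+,+,+,+,+)&1,2,3&33
\end{array}
\]

Keep $A$ and $b$ fixed, and vary $X$ slightly. By Proposition \ref{reduction} and robustness, there is an open set of vectors $\mu$ for which $\cP$ lies in the given class and has at least $N$ positive fixed points. These correspond to the solutions $u$ of
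\[
F(u):=\log\Phi_1(e^u)-u=\mu,
\]
and at such a solution $DF(u)$ is similar to $D\cP-I$. By Sard's theorem we may choose $\mu$ to be a regular value of $F$. All positive fixed points are then nondegenerate.

By the implicit function theorem, $N$ of them persist under small changes of all the parameters. So does the class, which is defined by strict inequalities. Finally, $\zeta$ is a nonzero polynomial in the entries of $A$, so an arbitrarily small change of $A$ alone makes $\zeta\neq0$. The last assertion now follows from Lemma \ref{zeta}.
\end{proof}

\section{Discussion}
Together with \cite{I}, our results give the following count for system \eqref{model} with arbitrary rates:
\begin{itemize}
\item classes 1--18 have no positive fixed point;
\item classes 19--25 have exactly one;
\item classes 26--33 have at least one, and in none of these classes is the number of nondegenerate ones bounded.
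\end{itemize}
Hence the uniqueness hypothesis in \cite{I} is automatically satisfied in classes 19--25, but it is a real restriction in class 33. There condition \eqref{D} is sufficient. For example, \eqref{D} holds for every symmetric $A$ with $\det A>0$, since \eqref{cof} then gives $B_{ij}^2<B_{ii}B_{jj}$.

Proposition \ref{reduction} explains why identical rates are special. If the death rates are also equal, then $\alpha\Theta-SY=0$, and \eqref{planar} asks for closed orbits, as in \cite{II}. Otherwise it asks for orbit segments with a prescribed nonzero displacement of $\log y$, and transient oscillations suffice to produce many of them. So the periodic orbits of $\Phi$ do not control the number of positive fixed points. Since $b$ may be taken arbitrarily large in the proof of Theorem \ref{T3}, this remains true when all ratios $\mu_i/\mu_j$ are as close to $1$ as we wish.

One limitation should be stated. The necessity of (a) in Theorem \ref{T1} is proved with rates that vary over a longer cycle. For an individual matrix violating (a), we have not determined whether nonuniqueness already occurs when all years are alike. The question in \cite{II} about nonisolated invariant closed curves for distinct rates is also not addressed here.

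\end{document}
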